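# Big fibers on orderable contact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every contact involutive map on a closed orderable contact manifold has a fiber that meets the skeleton of every page of every supporting open book. The union of the fibers that we single out is contact non-displaceable. The proofs use no filling and no Floer theory, and they show that orderability is equivalent to a rigidity property of a single isotropic complex. We also prove a big fiber theorem for all Boothby–Wang manifolds, including the standard sphere, for isotopies whose conformal factor stays close to one. As an application, we settle a question of Sun, Uljarević and Varolgunes on the Chekanov torus.

## 1. Introduction

By a theorem of Entov and Polterovich [EP2], a map from a closed symplectic manifold to $\mathbb R^N$ with Poisson commuting components has a Hamiltonian non-displaceable fiber. Its contact analogue concerns a closed, connected, cooriented contact manifold $(C,\xi)$ of dimension $2n+1\ge 3$. A smooth map $F:C\to\mathbb R^N$ is *contact involutive, witnessed by* a contact form $\alpha$, if its components are Reeb invariant and their contact vector fields commute.

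Sun, Uljarević and Varolgunes [SUV] proved that $F$ has a contact non-displaceable fiber when $C$ bounds a Liouville domain with non-zero symplectic cohomology. They also treated certain monotone prequantization bundles whose Euler class is not invertible in quantum cohomology, and they observed that the conclusion fails on the standard sphere. Further fillable cases are in [UZ, DUZ]. Arlove [A] proved the conclusion for *strongly orderable* manifolds, meaning that the Legendrian diagonal in $C\times C\times\mathbb R$ has no contractible positive loop.

The basic dividing line in contact rigidity is *orderability* [EP1], the absence of contractible positive loops of contactomorphisms. Strong orderability implies it, and the converse is not known. Our aim is to find what orderability alone forces on the fibers of $F$.

We prove that some fiber cannot be moved off any skeleton, and that one such fiber cannot be displaced from the union of all of them. This falls short of the strongest statement one could hope for: **we do not prove that on every orderable manifold a single fiber is non-displaceable from itself.** We obtain that conclusion under an extra assumption in Corollary 1.5 and Theorem 1.6, and for a restricted class of isotopies in Theorem 1.7.

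*Remark.* The closest earlier work on the method is by Hedicke and Shelukhin [HS]. Building on Courte–Massot [CM], they bound the contact Hofer norm of isotopies supported off a skeleton. They deduce that on an orderable manifold the Reeb trace of a skeleton meets every other skeleton. Our Lemma 3.2 is their estimate, phrased for the order. The decomposition of a flow by a commuting partition of unity comes from [EP2], and was used in contact geometry in [BZ]. We combine these ideas with an order-theoretic description of Uljarević's immaterial sets [U].

### 1.1. Skeleta and material sets

**Definition 1.1.** A *Liouville chart* is a contact embedding into $C$ of
$$\big(P\times[-a,a],\ \ker(dz+\lambda)\big),$$
where $(P,\lambda)$ is a Liouville domain of dimension $2n$. A compact set is *small* if it lies in the interior of a Liouville chart, and *essential* otherwise.

Both properties are invariant under all contactomorphisms. Compact subsets of Darboux balls are small.

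By a *skeleton* we mean the Liouville skeleton of a page of a supporting open book, taken with respect to an ideal Giroux form. By Giroux's theorem [G], supporting open books with Weinstein pages exist. Their skeleta are isotropic complexes of dimension at most $n$.

We use the following fact from [CM, Proposition 3.5] and [HS, Section 2]. A compact set disjoint from a skeleton can be moved by a contact isotopy into any neighborhood of the skeleton of another page, and the latter skeleton is small. Consequently:

> An essential set meets $\psi(L)$ for every skeleton $L$ and every contactomorphism $\psi$.

**Definition 1.2** ([U]). A closed set $S\subset C$ is *immaterial* if some contractible loop of contactomorphisms has a contact Hamiltonian that is positive on $S$ at all times. Otherwise $S$ is *material*.

Thus $C$ is orderable exactly when $C$ itself is material. In a non-orderable manifold every closed set is immaterial.

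### 1.2. Big fiber theorems on orderable manifolds

**Theorem 1.3.** *Let $S\subset C$ be closed and material. Then every contact involutive map has an essential fiber $K$ such that*
$$K\cap\theta(S)\neq\emptyset\qquad\text{for all }\theta\in \mathrm{Cont}_0(C,\xi).$$

The set $S$ need not be Reeb invariant or related to the involutive map. The next theorem supplies material sets. Call the union of the essential fibers of $F$ its *core*.

**Theorem 1.4.** *The following are equivalent.*

1. *$(C,\xi)$ is orderable.*
2. *Every skeleton is material.*
3. *Some skeleton is material.*
4. *The core of every contact involutive map is material.*

Chernov and Nemirovski [CN] showed that a closed Legendrian without contractible positive loops forces orderability. The implication (1)$\Rightarrow$(2) is a converse, provided one allows Legendrian complexes.

**Corollary 1.5.** *Let $F$ be a contact involutive map on an orderable manifold.*

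1. *Some fiber of $F$ meets the image of every skeleton under every contactomorphism, and cannot be displaced from the core of $F$ by a contact isotopy.*
2. *The core is contact non-displaceable. In particular, if all fibers but one are small, the remaining fiber is contact non-displaceable.*
3. *A fiber that contains a material set is contact non-displaceable.*

*Proof.* For (1) and (2), apply Theorem 1.3 to the core, which is material by Theorem 1.4. For (3), apply it to the given material set $S$. The resulting fiber meets $S$, so it is the fiber containing $S$. ∎

On strongly orderable manifolds, one fiber has both kinds of rigidity. This sharpens [A, Theorem 1.4] and the Liouville fillable case of [SUV].

**Theorem 1.6.** *If $C$ is strongly orderable, then every contact involutive map has a fiber that is both essential and contact non-displaceable.*

### 1.3. A big fiber theorem for all prequantization bundles

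For prequantization bundles, the assumptions on the base and on the Euler class can be traded for a bound on the conformal factor.

**Theorem 1.7.** *Let $(C,\alpha_0)$ be a prequantization circle bundle over any closed symplectic manifold. There is $\varepsilon>0$ with the following property. Let $F$ be a contact involutive map witnessed by $\alpha=e^u\alpha_0$, where $|u|\le\varepsilon$. Then $F$ has a fiber $K$ such that, for every contact isotopy $(\phi_t)_{t\in[0,1]}$ with*
$$\phi_0=\mathrm{id},\qquad \phi_t^*\alpha=e^{g_t}\alpha,\qquad |g_t|\le\varepsilon\ \text{ on }K,$$
*there is $x\in K$ with $\phi_1(x)\in K$ and $g_1(x)=0$.*

The constant does not depend on $F$, and the isotopy may have arbitrarily large Hofer length. The theorem applies to the standard sphere. So in the counterexamples of [SUV], displacing all fibers requires a definite amount of conformal distortion.

## 2. Applications

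### 2.1. Legendrians

**Corollary 2.1.** *Let $\Lambda\subset C$ be a closed Legendrian with no contractible positive Legendrian loop. Then every contact involutive map has an essential fiber that meets every Legendrian isotopic to $\Lambda$.*

*Proof.* Suppose a contractible loop $\gamma_t$ has a Hamiltonian $h_t$ that is positive on $\Lambda$. For $x\in\Lambda$, the number $\alpha(\frac{d}{dt}\gamma_t^{-1}(x))$ is a negative multiple of $h_t(x)$. Hence $\gamma_{1-t}^{-1}(\Lambda)$ is a contractible positive loop, a contradiction. So $\Lambda$ is material, and Theorem 1.3 applies together with isotopy extension. ∎

By [CN], this covers the fibers of $S^*Q$ for every closed connected manifold $Q$ of dimension at least two. For example, any Poisson commuting family of integrals of a geodesic flow, homogeneous of degree zero in the momenta, has a common level set in $S^*Q$ that meets every Legendrian isotopic to a cosphere. This is an intersection statement of Givental's type, as in [SUV, Section 1.3], but the Reeb flow need not be periodic.

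### 2.2. Ustilovsky spheres

Ustilovsky spheres bound Liouville domains with non-zero symplectic cohomology, so they are strongly orderable (see [A, Section 1.1]). Theorem 1.6 applies to the involutive map of [SUV, Section 2.1]. Its non-displaceable fiber can therefore be chosen to lie in no Liouville chart and to meet every skeleton.

### 2.3. Quadrics

The cosphere bundle $S^*S^3$ is a prequantization bundle over the quadric surface. In [SUV, Section 2.2] it is shown that the preimage of the Chekanov torus is Hamiltonian displaceable in $T^*S^3$, and it is asked whether it is contact displaceable in $S^*S^3$.

**Proposition 2.2.** *The preimage of the Chekanov torus is contact displaceable in $S^*S^3$. The preimage $E_S$ of the anti-diagonal is the only contact non-displaceable fiber of the Gelfand–Zeitlin system.*

*Proof.* Let $J$ be the moment map of the $SO(3)$-action fixing the two poles of $S^3$. Up to normalization, the Gelfand–Zeitlin functions are $J_z$ and $|J|$, and $E_S=\{J=0\}$. The smooth involutive map $(J_z,|J|^2)$ has the same fibers.

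The fiber $E_S$ contains the cosphere over the north pole. That cosphere is material by Section 2.1, so $E_S$ is non-displaceable by Corollary 1.5(3). This recovers a result of [SUV].

Every other fiber misses this cosphere, so it projects to a proper compact subset of $S^3$. A smooth isotopy of $S^3$ displaces that subset, and its contact lift displaces the fiber. ∎

## 3. Proofs

### 3.1. The order

Fix a contact form $\alpha$. Let $\mathcal G$ be the universal cover of $\mathrm{Cont}_0(C,\xi)$, and let $R^t\in\mathcal G$ be the Reeb flow. The Hamiltonian of an isotopy $\phi_t$ is defined by $h_t\circ\phi_t=\alpha(\dot\phi_t)$. We write $\phi_f^t$ for the flow of an autonomous Hamiltonian $f$.

For a contactomorphism $\psi$ preserving the coorientation, let $\psi_*h$ be the Hamiltonian of the vector field $\psi_*X_h$. It equals $h\circ\psi^{-1}$ times a positive function. If $\phi_t$ and $\psi_t$ have Hamiltonians $h_t$ and $k_t$, then
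$$\phi_t\psi_t\ \text{ has Hamiltonian }\ h_t+(\phi_t)_*k_t,\qquad \phi_t^{-1}\psi_t\ \text{ has Hamiltonian }\ (\phi_t^{-1})_*(k_t-h_t).\tag{3.1}$$

Following [EP1], write $\phi\preceq\psi$ if $\phi^{-1}\psi$ is represented by a path with non-negative Hamiltonian. This is a bi-invariant preorder. Hence inequalities can be multiplied, and inversion reverses them. By (3.1), $h_t\le k_t$ implies $\phi\preceq\psi$. In particular, every $\theta\in\mathcal G$ satisfies $R^{-b}\preceq\theta\preceq R^b$ for some $b$.

An element of $\mathcal G$ is *supported in* a set $A$ if it has a Hamiltonian with compact support in $[0,1]\times A$. For open $A$, these elements form a subgroup.

**Lemma 3.1.** *Let $S\subset C$ be closed.*

1. *If $S$ is immaterial, it has an open neighborhood $V$ with the following property. For every smooth $f\ge0$ that is positive on $C\setminus V$, there are $T,\delta>0$ with $\phi_f^T\succeq R^\delta$.*
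2. *If some $g\in\mathcal G$ supported in $C\setminus S$ satisfies $g\succeq R^\delta$ with $\delta>0$, then $S$ is immaterial.*

*Proof.* (1) Let $\gamma_t$ be a contractible loop whose Hamiltonian $h_t$ is positive on $S$. Put $V=\{x:\min_t h_t(x)>0\}$. By compactness, $h_t+Tf>0$ everywhere once $T$ is large. By (3.1), the path $(\phi_f^{-Tt})^{-1}\gamma_t$ has a positive Hamiltonian, say at least $\delta$. This path represents $\phi_f^T$ because $\gamma$ is contractible.

(2) Write $g=R^\delta\cdot(R^{-\delta}g)$. By (3.1), $g$ is represented by a path $p_t$ with positive Hamiltonian. It is also represented by a path $g_t$ whose Hamiltonian vanishes near $S$. Then $g_t$ is the identity near $S$, and $g_t^{-1}p_t$ is a contractible loop. By (3.1), its Hamiltonian is positive on $S$. Positivity on $S$ is an open convex condition, so the corner at the base point can be rounded without losing it. ∎

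Taking $S=C$ and $g=1$ in part (2) gives
$$C\text{ orderable and }R^s\preceq R^t\quad\Longrightarrow\quad s\le t.\tag{3.2}$$

**Lemma 3.2** (cf. [HS]). *If $K$ is small, there is $b$ such that $\phi\preceq R^b$ for every $\phi\in\mathcal G$ supported in $K$.*

*Proof.* Work in a Liouville chart whose interior contains $K$, and put $\beta=dz+\lambda$. On the chart, $\alpha=w\beta$ with $|w|\le M$. Let $Z^{-s}$, $s\ge 0$, be the backward Liouville flow of $P$. Choose $\eta>0$ and $a_0<a$ such that $K$ lies in the interior of
$$Q=P_0\times[-a_0,a_0],\qquad P_0=Z^{-\eta}(P).$$

The maps $\sigma_s(p,z)=(Z^{-s}p,e^{-s}z)$ send $Q$ into itself and satisfy $\sigma_s^*\beta=e^{-s}\beta$. Their Hamiltonian with respect to $\beta$ is $-z$.

Choose cutoff functions $\kappa$ and $\chi$ with values in $[0,1]$, compactly supported in $\operatorname{int}P$ and $(-a,a)$, and equal to $1$ near $P_0$ and $[-a_0,a_0]$ respectively. Let $\psi_s$ be the contact isotopy of $C$ whose $\beta$-Hamiltonian at time $s$ is
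$$-z\,\kappa(p)\,\chi(e^sz).$$
This function equals $-z$ near $\sigma_s(Q)$, so $\psi_s=\sigma_s$ on $Q$. The corresponding $\alpha$-Hamiltonian has absolute value at most $Mae^{-s}$. Integrating in $s$ gives
$$R^{-Ma}\preceq\psi_s\preceq R^{Ma}\qquad\text{for all }s\ge0.$$

Now let $\phi$ have $\beta$-Hamiltonian $h_t$ supported in $K$. Then $\psi_s\phi\psi_s^{-1}$ has $\beta$-Hamiltonian $e^{-s}h_t\circ\sigma_s^{-1}$, supported in $Q$. So $\psi_s\phi\psi_s^{-1}\preceq R^1$ for large $s$, and therefore
$$\phi\preceq\psi_s^{-1}R^1\psi_s\preceq R^{2Ma+1}.\qquad∎$$

We will use two observations about a contact involutive map $F$ witnessed by $\alpha$.

First, every neighborhood of a fiber $F^{-1}(y)$ contains $F^{-1}(\bar B)$ for some ball $B$ around $y$. So having a small fiber is an open condition on $y$, and the core is closed.

Second, the functions $\rho\circ F$ with $\rho\in C^\infty(\mathbb R^N)$ are Reeb invariant, and their contact vector fields commute by the chain rule. Hence $\rho\mapsto\phi^1_{\rho\circ F}$ is a homomorphism from $(C^\infty(\mathbb R^N),+)$ to $\mathcal G$. It sends the constant $t$ to $R^t$.

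### 3.2. Proof of Theorem 1.3

Let $\alpha$ witness $F$. Suppose that every fiber is either small or disjoint from $\theta(S)$ for some $\theta\in\mathrm{Cont}_0(C,\xi)$. By compactness, $F(C)$ is covered by open balls $B_1,\dots,B_k$ such that, for some $0\le j\le k$:

- $F^{-1}(\bar B_i)$ is small for $i\le j$;
- $F^{-1}(\bar B_i)\cap\theta_i(S)=\emptyset$ for $i>j$, where $\theta_i\in\mathcal G$.

Choose functions $\rho_i$ supported in $B_i$ with $\sum\rho_i=1$ on $F(C)$. Let $\phi_i^t$ be the flow of $\rho_i\circ F$. These flows commute with each other and with the Reeb flow, and
$$R^t=\phi_1^t\cdots\phi_k^t.\tag{3.3}$$

By Lemma 3.2 we can choose $b>0$, independent of $t$, such that $\phi_i^t\preceq R^b$ for $i\le j$ and $R^{-b}\preceq\theta_i\preceq R^b$ for $i>j$.

For $i>j$ put $g_i^t=\theta_i^{-1}\phi_i^t\theta_i$. This element is supported in $C\setminus S$. Since $\phi_i^t$ commutes with the Reeb flow,
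$$g_i^t\succeq R^{-b}\phi_i^tR^{-b}=R^{-2b}\phi_i^t.$$
Multiplying these inequalities and using (3.3), we get
$$g_{j+1}^t\cdots g_k^t\ \succeq\ R^{\,t-2b(k-j)}\,\phi_1^{-t}\cdots\phi_j^{-t}\ \succeq\ R^{\,t-2bk}.$$
The left-hand side is supported in $C\setminus S$. For $t>2bk$, Lemma 3.1(2) shows that $S$ is immaterial, a contradiction. ∎

### 3.3. Proof of Theorem 1.4

Skeleta exist, so (2) implies (3). A non-orderable manifold has no material sets. Hence (3) implies (1), and so does (4), applied to a constant map.

(1)$\Rightarrow$(2). Suppose that a skeleton $L$ is immaterial, and let $V$ be as in Lemma 3.1(1). Choose $f\ge0$ vanishing near $L$ and positive on $C\setminus V$. The support of $f$ is disjoint from $L$, so it is small. Lemmas 3.1 and 3.2 give
$$R^{m\delta}\preceq\phi_f^{mT}\preceq R^b\qquad\text{for all }m\in\mathbb N.$$
This contradicts (3.2).

(1)$\Rightarrow$(4). Suppose that the core of $F$ is immaterial, and let $V$ be as in Lemma 3.1(1). Every fiber over the compact set $F(C\setminus V)$ is small. So there are functions $\rho_1,\dots,\rho_k\ge0$ such that each $\rho_i\circ F$ has small support and $f=\sum\rho_i\circ F$ is positive on $C\setminus V$. The flows of the summands commute, so Lemmas 3.1 and 3.2 give
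$$R^{m\delta}\preceq\phi_f^{mT}=\prod_i\phi^{mT}_{\rho_i\circ F}\preceq R^{kb}\qquad\text{for all }m\in\mathbb N.$$
This again contradicts (3.2). ∎

### 3.4. Proof of Theorem 1.6

The spectrum $\mathrm{Spec}(\phi)$ is the set of $\tau\in\mathbb R$ for which some point $x$ satisfies $\phi(x)=R^\tau(x)$ and $(\phi^*\alpha)_x=\alpha_x$. It is nowhere dense [AM, Lemma 2.11].

By [A, Theorem 1.1], a strongly orderable manifold carries a continuous function $c:\mathcal G\to\mathbb R$ with the following properties:

- $c$ is monotone for $\preceq$, and $c(\phi)\in\mathrm{Spec}(\phi)$;
- $c(1)=0$ and $c(R^t\phi)=t+c(\phi)$;
- $c(\phi\psi)\le c(\phi)+c(\psi)$ whenever $\phi$ is represented by an isotopy preserving $\alpha$.

Suppose that every fiber is small or displaceable. Decompose $R^t$ as in (3.3), now with each set $U_i=F^{-1}(\bar B_i)$ small or displaceable. Then
$$t=c(R^t)\le\sum_i c(\phi_i^t).$$
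It suffices to bound each term from above independently of $t$. For small $U_i$, this follows from Lemma 3.2 and monotonicity.

If $\theta$ displaces $U_i$, we use the usual spectral argument. Suppose $\phi_i^t\theta(x)=R^\tau(x)$. The set $U_i$ is invariant under both flows, so $\theta(x)\in U_i$ would imply $x\in U_i$, which is impossible. Thus $\phi_i^t$ is the identity near $\theta(x)$. It follows that
$$\mathrm{Spec}(\phi_i^t\theta)\subset\mathrm{Spec}(\theta).$$
By continuity, $c(\phi_i^t\theta)=c(\theta)$ for all $t$. Choose $b$ with $\theta\succeq R^{-b}$. Then $\phi_i^t\theta\succeq R^{-b}\phi_i^t$, and so $c(\phi_i^t)\le c(\theta)+b$. ∎

### 3.5. Proof of Theorem 1.7

A compact subset $A$ of a symplectic manifold $X$ is *stably displaceable* if $A\times S^1$ is displaced by a compactly supported Hamiltonian isotopy of $X\times T^*S^1$. We use two results.

- The theorem of [EP2] holds on every closed symplectic manifold. See [FOOO] for the spectral invariants needed in this generality.
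- A closed, nowhere coisotropic submanifold whose normal bundle has a nowhere vanishing section is displaced by a Hamiltonian flow for all small positive times [Gu].

We first recall the stable form of the first result.

**Lemma 3.3.** *A map $\Phi$ with Poisson commuting components on a closed symplectic manifold $X$ has a fiber that is not stably displaceable.*

*Proof.* Suppose not. By compactness, finitely many Hamiltonians on $X\times T^*S^1$ suffice to stably displace all fibers. They are supported in $\{|p|<\ell\}$ for some $\ell$, where $p$ is the fiber coordinate of $T^*S^1$.

Let $\mathbb T$ be the quotient of $T^*S^1$ by $p\mapsto p+3\ell$. The map $(\Phi,e^{2\pi ip/3\ell})$ on the closed manifold $X\times\mathbb T$ has Poisson commuting components. Translates of our Hamiltonians in the $p$-direction displace all of its fibers. This contradicts [EP2]. ∎

*Proof of Theorem 1.7.* Equip $[-1,1]\times C$ with the form $d(e^s\alpha_0)$, and collapse the Reeb circles at both ends. This symplectic cut is a closed symplectic manifold $X$. The set $N=\{s=\pm1\}$ is a symplectic submanifold of codimension two.

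The submanifold $N\times S^1\subset X\times T^*S^1$ is nowhere coisotropic, and $\partial_p$ is a nowhere vanishing normal field. By [Gu], applied near each component, $N$ is stably displaceable. Hence so is a neighborhood of $N$. Fix $\varepsilon\in(0,1/4)$ such that
$$A=\{|s|\ge1-4\varepsilon\}$$
is stably displaceable.

Now let $\alpha=e^u\alpha_0$ and $F$ be as in the theorem. Put $s'=s-u$, so that $e^s\alpha_0=e^{s'}\alpha$. The function $s'$ and the components of $F$ Poisson commute on $X\setminus N$. Choose a smooth function $\chi\ge0$ that is positive exactly on $(-1+2\varepsilon,\,1-2\varepsilon)$. The map
$$\Phi=\big(\chi(s'),\ s'\chi(s'),\ \chi(s')F\big)$$
vanishes near $N$. It therefore extends smoothly to $X$, and its components Poisson commute.

The zero fiber of $\Phi$ lies in $A$. Every other fiber has the form $\{s'=s_0\}\times K$, where $K$ is a fiber of $F$, and it lies in $A$ if $|s_0|\ge1-3\varepsilon$. By Lemma 3.3, some fiber
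$$\widehat K=\{s'=s_0\}\times K,\qquad |s_0|<1-3\varepsilon,$$
is not stably displaceable. In particular, it is not displaceable in $X$.

Let $\phi_t$ be as in the theorem. It lifts to the Hamiltonian isotopy
$$(s',x)\mapsto\big(s'-g_t(x),\,\phi_t(x)\big)$$
of the symplectization. Along the trace of $\widehat K$ we have $|s'|<1-2\varepsilon$, and hence $|s|<1-\varepsilon$. Cutting off the Hamiltonian outside a neighborhood of this trace gives a Hamiltonian isotopy of $X$ that moves $\widehat K$ in the same way.

The time-one image of $\widehat K$ must meet $\widehat K$. Thus there is $x\in K$ with $\phi_1(x)\in K$ and $g_1(x)=0$. ∎
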